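\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{defn}{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Wavelet frames below $L^2$]{Completeness and expansions for arbitrary wavelet frames in Lebesgue and Hardy spaces}
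\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every wavelet frame for $L^2(\R^d)$ with H\"older continuous, mildly decaying generators is complete in $L^p$ for all $1<p\le 2$. If the dilation factor is an integer, then for all but finitely many such $p$, each function in $L^p$ is the sum of an unconditionally convergent series in the frame, and the frame operator is surjective. Expansions hold also in Hardy spaces, apart from a discrete set of exponents. No oversampling, dual wavelet, or closeness to perfect reconstruction is assumed.

We characterize the exceptional exponents in $(1,2)$. Every finite set occurs, and for the dilation factor $3/2$ the exceptional exponents can fill an interval.
\end{abstract}
\maketitle

\section{\bf Introduction}
\label{intro}

The Mexican hat $\psi(x)=(1-x^2)e^{-x^2/2}$ generates a frame $\{2^{j/2}\psi(2^jx-k)\}$ for $L^2(\R)$; see Daubechies \cite[p.~75]{D92}. Hence every square integrable function is the sum of a series in these non-orthogonal wavelets. Meyer \cite[p.~137]{M92} asked whether they even span $L^p$ when $p\neq 2$. Bui and Laugesen proved that they do \cite{BL11a,BL11b}, and then obtained series expansions in $L^p$ and $H^1$ \cite{BL13}. Their proofs rest on a numerical feature of the example: with a well chosen analyzer, analysis followed by synthesis is very close to the identity.

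Behind Meyer's question lies a general one. \emph{If a wavelet system is a frame for $L^2$, and nothing more is known, does it span $L^p$? Does it give series expansions there?}

For $p>2$ the answer is no, by examples of Tchamitchian and Lemari\'e \cite[pp.~130, 136]{M92}. For $p<2$ the evidence has looked discouraging too, since Tao constructed smooth frames whose frame operators are not bijective on $L^p$ (see the account in \cite[\S1]{BL13}). Thus one cannot hope to invert the frame operator.

This paper answers both questions for $1<p<2$. Completeness always holds (Theorem~\ref{complete}). For integer dilations, series expansions hold for all $p$ outside a finite set (Theorem~\ref{expand}), and that finite set can be arbitrary (Theorem~\ref{sharp}).

\subsection*{Wavelet definitions}
Fix a dimension $d\geq1$ and a real dilation factor $A>1$. Write $L^p=L^p(\R^d)$, $\jb{x}=1+|x|$, and $p'$ for the conjugate exponent.

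\begin{defn}\rm
A nonzero function $\psi$ is a \emph{generator of order} $\delta>0$ if it is uniformly H\"older continuous with some positive exponent, $|\psi(x)|\lesssim\jb{x}^{-d-\delta}$, and its moments of degree less than $\delta$ vanish.
\end{defn}

When $\delta\leq1$ the moment condition says only that $\int\psi=0$. Throughout, $\psi=(\psi^1,\dots,\psi^L)$ and $\phi=(\phi^1,\dots,\phi^L)$ are finite families of generators of some order $\delta>0$. For $j\in\Z$ and $k\in\Z^d$ put
\[
\psi^l_{j,k}(x)=A^{jd/2}\psi^l(A^jx-k),\qquad Q_{j,k}=A^{-j}\big(k+[0,1)^d\big).
\]
Other translation lattices reduce to $\Z^d$ by a linear change of variable. The synthesis and analysis operators are
\[
S_\psi c=\sum_{l,j,k}c^l_{j,k}\psi^l_{j,k},\qquad T_\psi f=\{\langle f,\psi^l_{j,k}\rangle\},
\]
and coefficients are measured in the sequence space $\dot f_p=\dot f^{0,2}_p$:
\[
\norm{c}_{\dot f_p}=\Big\lVert\Big(\sum_{l,j,k}A^{jd}|c^l_{j,k}|^2\,1_{Q_{j,k}}\Big)^{1/2}\Big\rVert_{L^p}.
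\]
We say the system $\{\psi^l_{j,k}\}$ \emph{represents} $L^p$ if $S_\psi$ maps $\dot f_p$ onto $L^p$, and similarly for the Hardy space $H^p$ when $p\leq1$. To represent $L^2$ means to be a frame. To represent $L^p$, $1<p<\infty$, means that each $f\in L^p$ is the sum of an unconditionally convergent wavelet series (see Section~\ref{definitions}). The coefficients can then be chosen with $\norm{c}_{\dot f_p}\lesssim\norm{f}_{L^p}$, by the open mapping theorem.

\subsection*{Main results}
Let $1<p_0<\infty$. The case of main interest is $p_0=2$, where the hypothesis of the next two theorems is simply that the system be a frame.

\begin{theorem}[Completeness]\label{complete}
If $\{\psi^l_{j,k}\}$ represents $L^{p_0}$, then its linear span is dense in $L^p$ for every $p\in(1,p_0]$.
\end{theorem}

\begin{theorem}[Surjectivity of synthesis]\label{expand}
Let $A$ be an integer. If $\{\psi^l_{j,k}\}$ represents $L^{p_0}$, then it represents $L^p$ for all but finitely many $p\in(1,p_0]$.

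An exponent $p\in(1,p_0)$ is exceptional if and only if there is a function $g$ with
\begin{equation}\label{exact}
\int|g(x)|\jb{x}^{-d-\delta}\,dx<\infty,\qquad\langle g,\psi^l_{j,k}\rangle=0\quad\text{for all $l,k$ and all $j\geq0$,}
\end{equation}
that belongs to $L^r_\loc$ for every $r<p'$ but does not belong to $L^{p'}_\loc$.
\end{theorem}

Frame operators behave in the same way.

\begin{theorem}[Surjectivity of the frame operator]\label{frameop}
If $S_\psi T_\phi$ maps $L^{p_0}$ onto itself, then it has dense range in $L^p$ for every $p\in(1,p_0]$. If also $A$ is an integer, then it maps $L^p$ onto itself for all but finitely many $p\in(1,p_0]$.
\end{theorem}

So when the frame operator of a dyadic frame is not bijective on $L^p$, as in Tao's examples, it is only injectivity that fails, except at finitely many $p<2$.

\begin{theorem}[Hardy spaces]\label{hardy}
Let $A$ be an integer and $d/(d+\delta)<p_1<1$. If $\{\psi^l_{j,k}\}$ represents $L^{p_0}$, then it represents $H^p$ for all but finitely many $p\in[p_1,1]$.
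\end{theorem}

The restriction $p\leq p_0$ is needed in these results, by the examples of Tchamitchian and Lemari\'e. The exceptional set and the integer dilation are needed in Theorem~\ref{expand} as well.

\begin{theorem}[Sharpness]\label{sharp}
Let $d=1$. There are Riesz wavelet bases of $L^2$, with finitely many Schwartz generators, of the following kinds.

(i) For $A=2$ and any finite set $E\subset(1,2)$: a basis that represents $L^p$, $1<p\leq2$, precisely when $p\notin E$.

(ii) For $A=3/2$ and any $p_1\in(1,2)$: a basis that represents $L^p$ for no $p\in(1,p_1]$.
\end{theorem}

As an application, in Section~\ref{examples} we show by hand that the Mexican hat system represents $H^p$ for every $p\in(1/3,1]$, which is the largest possible range.

The proofs treat \eqref{exact} like an elliptic equation. The frame inequality makes bounded sets of solutions locally compact (Proposition~\ref{zoomprop}). When $A$ is an integer, magnifying a solution about an $A$-adic cube gives another solution. These magnifications are almost compact operators, and a counting argument (Proposition~\ref{chains}) then shows that solutions can have only finitely many degrees of local integrability. Between those values, a good-$\lambda$ inequality bounds the analysis operator below on $L^{p'}$.

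Two questions remain. Is the exceptional set finite for Pisot dilation factors? And when can the coefficients in Theorem~\ref{expand} be chosen to depend boundedly and linearly on $f$?

\subsection*{Relevant literature}
Every frame represents $L^p$ for $p$ near $2$, by the stability theorem of \v{S}ne\u{\i}berg (see \cite{KM98}). The general results we know for $p$ far from $2$ need an extra hypothesis. Frazier and Jawerth \cite{FJ90} use a regular dual wavelet. Feichtinger and Gr\"ochenig \cite{FG89} and Gilbert \emph{et al.} \cite{GHHLWW02} oversample. Bui and Laugesen \cite{BL11a,BL11b,BL13}, whose work is the starting point for this paper, require the frame operator to be near the identity in a computable sense. Hur and Lim \cite{HL23} extended that method to $H^p$, covering the Mexican hat for $p>1/2$, and Romero, van Velthoven and Voigtlaender \cite{RVV19} gave a Daubechies-type criterion on Besov-type spaces. These criteria yield linear formulas for the coefficients, which our theorems do not. In return, our theorems apply to every frame whose generators have positive order.

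The dependence on $p$ has been studied for a special class of systems on $[0,1]$ by Astashkin and Terekhin \cite{AT20}, through operators commuting with the Haar multishift.

Several ideas are borrowed from other subjects. The averages in Section~\ref{abstract} are those defining the $q$-norm joint spectral radius, which Jia \cite{J95} applied to the transition matrices of a refinement equation. Here there is no refinement equation, and the matrices are replaced by operators satisfying an inequality of Ionescu Tulcea--Marinescu type \cite{IM50}. The blow-up argument in Section~\ref{mainproofs} follows the compactness method of Avellaneda and Lin \cite{AL87}, and the level set argument follows Caffarelli and Peral \cite{CP98}. The examples in Theorem~\ref{sharp} are built from the shift that underlies Lemari\'e's counterexample.

\section{\bf Definitions}
\label{definitions}

The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}\,dx$. We abbreviate $\norm{\cdot}_{L^p}$ to $\norm{\cdot}_p$, and write $M$ for the Hardy--Littlewood maximal operator.

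\subsection*{Analysis and synthesis}
We use the following standard facts \cite{FJ90}. (They are proved there for $A=2$, by arguments valid for every $A>1$; compare \cite{BH06,HL23}.) For $1<p<\infty$ the operators $S_\psi:\dot f_p\to L^p$ and $T_\psi:L^p\to\dot f_p$ are bounded, and the dual of $\dot f_p$ is $\dot f_{p'}$. For $d/(d+\delta)<p\leq1$ the operator $S_\psi:\dot f_p\to H^p$ is bounded. In particular, for $1<p<\infty$, the system is complete in $L^p$ if and only if $T_\psi$ is injective on $L^{p'}$, and it represents $L^p$ if and only if $T_\psi$ is bounded below on $L^{p'}$.

The series $S_\psi c$ converges unconditionally when $c\in\dot f_p$, by dominated convergence. Conversely, if it converges unconditionally in $L^p$, $1<p<\infty$, then $(\sum|c^l_{j,k}\psi^l_{j,k}|^2)^{1/2}\in L^p$ by Khintchine's inequality. Since $A^{jd/2}1_{Q_{j,k}}\lesssim M\psi^l_{j,k}$, the Fefferman--Stein inequality then gives $c\in\dot f_p$.

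\subsection*{The operator $U$}
We study $U=S_\phi T_\psi$, the adjoint of the operator in Theorem~\ref{frameop}, allowing the $\phi^l$ to take values in $\C^L$. Then $U=\sum_jU_j$ with strong convergence on $L^q$, $1<q<\infty$, where $U_j$ has kernel $A^{jd}K_0(A^jx,A^jy)$ and
\[
K_0(x,y)=\sum_{l,k}\phi^l(x-k)\overline{\psi^l(y-k)}.
\]
Notice $K_0(x+k,y+k)=K_0(x,y)$ for $k\in\Z^d$, and
\begin{equation}\label{size}
|K_0(x,y)|\lesssim\jb{x-y}^{-d-\delta}.
\end{equation}
Taking a geometric mean of the decay and H\"older bounds for $\phi^l$ shows that, after decreasing $\delta$, we can arrange
\begin{equation}\label{holder}
\delta\leq1,\qquad|K_0(x,y)-K_0(x',y)|\lesssim|x-x'|^\delta\jb{x-y}^{-d-\delta}\quad\text{for $|x-x'|\leq1$.}
\end{equation}
We say explicitly when \eqref{holder} is assumed.

The analysis operator is a special case. Take $\theta$ with $\widehat\theta\in C_c^\infty$ and $\sum_k|\widehat\theta(\xi+k)|^2=1$, supported so far from the origin that the sets $A^j\supp\widehat\theta$ are disjoint. Then $\{\theta_{j,k}\}$ is orthonormal. In the \emph{analysis case} we choose $\phi^l=\theta e_l$, with $e_l$ the standard basis of $\C^L$, so that
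\begin{equation}\label{analysis}
\langle(Uf)^l,\theta_{j,k}\rangle=\langle f,\psi^l_{j,k}\rangle\qquad\text{and hence}\qquad\norm{Uf}_q\approx\norm{T_\psi f}_{\dot f_q},\quad1<q<\infty.
\end{equation}
Put $s=p_0'$. By duality, the hypothesis in each of Theorems~\ref{complete}--\ref{hardy} becomes
\begin{equation}\label{lower}
\norm{f}_s\lesssim\norm{Uf}_s,\qquad f\in L^s,
\end{equation}
for the appropriate $U$. \emph{We assume \eqref{lower} in Sections~\ref{local}--\ref{hardyproof}.}

\subsection*{A weighted space, and magnifications}
Fix $0<\gamma<\delta$, and let $w$ be the multiple of $\jb{x}^{-d-s\gamma}$ with integral $1$. Write $\norm{\cdot}_{r,w}$ for the norm of $L^r(w)$. By H\"older's inequality,
\begin{equation}\label{tail}
\int|g(y)|\jb{y}^{-d-\gamma'}\,dy\lesssim\norm{g}_{s,w}\qquad\text{for each $\gamma'>\gamma$.}
\end{equation}
Let $\cP$ be the polynomials of degree less than $\gamma$; these are annihilated by every $U_j$. Let $\cH=L^s(w)/\cP$, with quotient norm $[g]$. Write $B=\{|x|\leq2\sqrt d\}$, and call $g$ \emph{normalized} if $1_Bg\perp\cP$. Each class in $\cH$ has one normalized representative, and it satisfies $\norm{g}_{s,w}\lesssim[g]$.

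For $Q=Q_{n,k}$, define the \emph{magnification}
\[
(Z_Qg)(x)=g\big(A^{-n}(x+k)\big).
\]
Write $Q_0=[0,1)^d$. For $n\geq0$, let $\cD_n$ consist of the $A^{nd}$ cubes $Q_{n,k}\subset Q_0$ if $A$ is an integer, and of the single cube $Q_{n,0}$ otherwise. For $Q\in\cD_n$ we have
\begin{equation}\label{zoom}
\norm{Z_Q(1_Bg)}_{s,w}\lesssim A^{nd/s}\norm{g}_{L^s(B)},\qquad\norm{Z_Q(1_{B^c}g)}_{s,w}\lesssim A^{-n\gamma}\norm{g}_{s,w}.
\end{equation}
The second bound holds because $|A^ny-k|\geq A^n|y|/2$ for $y\notin B$, so that $A^{nd}w(A^ny-k)\lesssim A^{-ns\gamma}w(y)$.

\section{\bf Almost compact families of operators}
\label{abstract}

The finiteness in our theorems comes from the next proposition. Let $A$ be an integer, and let $X$ be a Banach space on which the operators $Z_Q$, $Q\in\cD_n$, act boundedly. Note that as $Q$ runs through $\cD_m$ and $Q'$ through $\cD_n$, the product $Z_{Q'}Z_Q$ runs once through the operators indexed by $\cD_{m+n}$. Assume
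\begin{equation}\label{LY}
\norm{Z_Qg}\leq C_n|g|_0+CA^{-n\gamma}\norm{g},\qquad Q\in\cD_n,\quad n\geq0,
\end{equation}
where $|\cdot|_0$ is a seminorm in which the unit ball of $X$ is totally bounded.

For $1\leq q\leq\infty$ and real $\alpha<\gamma$, define
\[
N_n^{q,\alpha}(g)=A^{n\alpha}\Big(\avg_{Q\in\cD_n}\norm{Z_Qg}^q\Big)^{1/q},\qquad Y(q,\alpha)=\{g\in X:N^{q,\alpha}_n(g)\to0\},
\]
with a maximum when $q=\infty$. Each $Y(q,\alpha)$ is a subspace invariant under the $Z_Q$, and it decreases as $q$ or $\alpha$ increases.

\begin{proposition}\label{chains}
(i) $N_n^{q,\alpha}\to0$ uniformly on the unit ball of $Y(q,\alpha)$. If $q<\infty$, then there exist $t>q$ and $\rho<1$ such that $N_n^{t,\alpha}(g)\lesssim\rho^n\norm{g}$ for all $g\in Y(q,\alpha)$.

(ii) For each $\alpha_1<\gamma$, the strictly decreasing chains of spaces $Y(q,\alpha)$ with $\alpha\leq\alpha_1$ have bounded length.
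\end{proposition}

\begin{proof}[Proof of Proposition~\ref{chains}]
Let $\alpha\leq\alpha_1<\gamma$. Choose $m$ with $2CA^{m(\alpha_1-\gamma)}\leq1/8$. By \eqref{LY}, we can partition the unit ball of $X$ into finitely many pieces, say $J$ of them, so that
\begin{equation}\label{pieces}
A^{m\alpha_1}\norm{Z_Q(g-g')}\leq1/4\qquad\text{for $Q\in\cD_m$ and $g,g'$ in the same piece.}
\end{equation}
Write $N_n=N_n^{q,\alpha}$. For an invariant subspace $Y$, let $a_n(Y)$ be the supremum of $N_n$ over its unit ball. For $g\in Y$ and all $i,n$,
\begin{equation}\label{compose}
N_{n+i}(g)=A^{i\alpha}\Big(\avg_{Q\in\cD_i}N_n(Z_Qg)^q\Big)^{1/q}\leq a_n(Y)N_i(g).
\end{equation}

(i) Let $Y=Y(q,\alpha)$, and pick a point of $Y$ from each piece that meets $Y$. Comparing $g$ with the point $g'$ picked from its piece, we find $N_{n+m}(g)\leq N_{n+m}(g')+a_n(Y)/4$. Thus $a_{n+m}(Y)\leq o(1)+a_n(Y)/4$, and so $a_n(Y)\to0$.

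For $q<\infty$, choose $n$ with $a_n(Y)\leq1/4$ and then $t>q$ with $A^{nd(1/q-1/t)}\leq2$. Then $N_n^{t,\alpha}(g)\leq\norm{g}/2$ on $Y$. Iterating \eqref{compose}, with $t$ in place of $q$, gives geometric decay.

(ii) Suppose $Y$ is invariant and strictly contains $Y'=Y(q,\alpha)$. We claim that
\begin{equation}\label{far}
A^{m\alpha_1}\dist(Z_Qg,Y')>1/2\qquad\text{for some $Q\in\cD_m$ and $g\in Y$ with $\norm{g}\leq1$.}
\end{equation}
If not, then for all such $Q$ and $g$ we can write $Z_Qg=y+z$ with $y\in Y'$, $z\in Y$, $\norm{z}\leq\frac23A^{-m\alpha_1}$ and $\norm{y}\lesssim1$. The identity in \eqref{compose} gives
\[
a_{n+m}(Y)\leq(\text{const.})\,a_n(Y')+\tfrac23a_n(Y).
\]
Since $a_n(Y')\to0$ by part (i), we get $a_n(Y)\to0$. Hence $Y\subset Y'$, a contradiction.

Now take a chain $Y_0\supsetneq Y_1\supsetneq\dots\supsetneq Y_I$. Choose $g_i\in Y_{i-1}$ and a cube $Q_i$ as in \eqref{far}, for the pair $Y_{i-1}\supsetneq Y_i$. If $i'>i$ then $Z_{Q_i}g_{i'}\in Y_i$, so $g_i$ and $g_{i'}$ lie in different pieces by \eqref{pieces}. Therefore $I\leq J$.
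\end{proof}

\section{\bf Fine-scale solutions are locally compact}
\label{local}

Write $U_+=\sum_{j\geq0}U_j$ for the fine-scale part of $U$. We will see in \eqref{cutoff} that it maps $L^s(w)$ continuously into $L^s_\loc$. We need two spaces of solutions. The first is the closed subspace
\[
X_0=\{g\in\cH:\langle g,\psi^l_{j,k}\rangle=0\text{ for all $l,k$ and $j\geq0$}\},
\]
on which $U_+$ vanishes. The second is used only under assumption \eqref{holder}, in which case $\cP$ consists of the constants. Let
\[
|u|_*=\sup_{0<|x-x'|\leq1}\jb{x}^{-d-\delta}\,\frac{|u(x)-u(x')|}{|x-x'|^\delta},
\]
and define
\[
X=\{g\in\cH:|U_+g|_*<\infty\},\qquad\norm{g}_X=[g]+|U_+g|_*.
\]
By Arzel\`a--Ascoli, a sequence bounded in $|\cdot|_*$ and in $L^s_\loc$ has a locally uniformly convergent subsequence. Hence $|\cdot|_*$ is lower semicontinuous on $L^s_\loc$, and $X$ is a Banach space. When $A$ is an integer, $U_+$ commutes with integer translations, and so they preserve $X$.

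\begin{proposition}[Magnifications are almost compact]\label{zoomprop}
For each of the spaces $X_0$ and $X$, the normalized representatives of the unit ball form a relatively compact set in $L^s_\loc$. The operators $Z_Q$, $Q\in\cD_n$, preserve each space and satisfy \eqref{LY}, where $|g|_0=\norm{g}_{L^s(B)}$ for normalized $g$. Moreover
\begin{equation}\label{zoomX}
\norm{Z_Qg}_X\lesssim[Z_Q(1_Bg)]+A^{-n\gamma}\norm{g}_X\qquad\text{for normalized $g\in X$.}
\end{equation}
\end{proposition}

We prove it after three lemmas. Let $\chi\in C_c^\infty$ be real and supported in $\{|x|\leq\rho\}$, $\rho\geq1$, and let $B'=\{|x|\leq2\rho\}$. Define
\[
R_jg=\begin{cases}U_j(\chi g),&j<0,\\U_j(\chi g)-\chi U_jg,&j\geq0,\end{cases}\qquad R=\sum_{j\in\Z}R_j.
\]

\begin{lemma}[Cut-offs cost a compact error]\label{commutator}
Let $\kappa=\min(\delta,1)/2$. If $1<r\leq q<\infty$ and $d(1/r-1/q)<\kappa$, then for some $\eps>0$,
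\[
\norm{R_jg}_q\lesssim A^{-\eps|j|}\Big(\norm{g}_{L^r(B')}+\int|g(y)|\jb{y}^{-d-\delta}\,dy\Big).
\]
Further, $R:L^s(w)\to L^s$ is compact.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{commutator}]
For $j<0$, Young's inequality and \eqref{size} give $\norm{R_jg}_q\lesssim A^{jd/q'}\norm{\chi g}_1$. For $j\geq0$ the kernel of $R_j$ is $A^{jd}K_0(A^jx,A^jy)(\chi(y)-\chi(x))$. Since $|\chi(y)-\chi(x)|\lesssim|x-y|^\kappa$, it is bounded by a multiple of
\[
A^{-j\kappa}A^{jd}\jb{A^j(x-y)}^{-d-\delta+\kappa}.
\]
So $\norm{R_j(1_{B'}g)}_q\lesssim A^{-j\kappa+jd(1/r-1/q)}\norm{g}_{L^r(B')}$, again by Young. For $y\notin B'$ the kernel is $\lesssim A^{-j\delta}|\chi(x)|\jb{y}^{-d-\delta}$. These bounds prove the estimate.

Taking $r=q=s$ and using \eqref{tail}, we see $\sum R_j$ converges in operator norm from $L^s(w)$ to $L^s$. The kernel of $R_j$ vanishes unless $x$ or $y$ lies in $\supp\chi$, so it is at most $C_j\jb{x}^{-d-\delta}\jb{y}^{-d-\delta}$. Hence $R_j$ maps a weakly null sequence in $L^s(w)$ to a sequence that tends to zero pointwise and dominatedly. Thus each $R_j$ is compact, and so is $R$.
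\end{proof}

It follows that the series for $U_+g$ converges in $L^s_\loc$, continuously in $g\in L^s(w)$, with
\begin{equation}\label{cutoff}
U(\chi g)=\chi U_+g+Rg.
\end{equation}

\begin{lemma}[Local compactness]\label{compact}
If $g_i\to g$ weakly in $L^s(w)$ and $U_+g_i$ converges in $L^s_\loc$, then $g_i\to g$ and $U_+g_i\to U_+g$ in $L^s_\loc$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{compact}]
The limit of $U_+g_i$ is $U_+g$, by weak continuity. For every $\chi$, the lower bound \eqref{lower} and identity \eqref{cutoff} give
\[
\norm{\chi(g_i-g)}_s\lesssim\norm{\chi U_+(g_i-g)}_s+\norm{R(g_i-g)}_s\to0.\qedhere
\]
\end{proof}

The next lemma shows where an integer dilation matters: the fine scales then look the same from every cube.

\begin{lemma}[Fine and coarse scales]\label{scales}
Assume \eqref{holder}. Let $g\in L^s(w)$ and $Q=Q_{n,k}$ with $n\in\Z$, where either $A$ is an integer or $k=0$. Then
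\[
Z_QU_jg=U_{j-n}Z_Qg\quad\text{for $j\geq n$,}\qquad\text{and}\qquad\sum_{j<n}|Z_QU_jg|_*\lesssim[Z_Qg],
\]
with a constant independent of $Q$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{scales}]
With $i=j-n$, a change of variable gives
\[
(Z_QU_jg)(x)=\int A^{id}K_0\big(A^i(x+k),A^i(y+k)\big)(Z_Qg)(y)\,dy.
\]
If $i\geq0$ then $A^ik\in\Z^d$, and periodicity of $K_0$ gives the first claim. If $i<0$, fix $\gamma'\in(\gamma,\delta)$ and note that
\[
A^{id}\jb{A^i(x-y)}^{-d-\delta}\leq A^{-i\gamma'}\jb{x-y}^{-d-\gamma'}\leq A^{-i\gamma'}\jb{x}^{d+\delta}\jb{y}^{-d-\gamma'}.
\]
So \eqref{holder} and \eqref{tail} yield $|Z_QU_jg|_*\lesssim A^{i(\delta-\gamma')}\norm{Z_Qg}_{s,w}$. We may subtract any constant from $g$. Now sum over $i<0$.
\end{proof}

In particular, for such cubes and for $f\in L^q$ with $s\leq q<\infty$,
\begin{equation}\label{blowup}
U_+Z_Qf=Z_QUf+u,\qquad\text{where}\quad|u|_*\lesssim[Z_Qf].
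\end{equation}

\subsection*{Proof of Proposition~\ref{zoomprop}}
A bounded sequence of normalized functions in $X_0$ or $X$ has a subsequence that converges weakly in $L^s(w)$, and along which $U_+g_i$ converges locally uniformly. Lemma~\ref{compact} gives the relative compactness.

For $Q=Q_{n,k'}\in\cD_n$ and $j\geq0$, the number $\langle Z_Qg,\psi^l_{j,k}\rangle$ is a multiple of $\langle g,\psi^l_{j+n,k+A^jk'}\rangle$. So $Z_Q$ preserves $X_0$, and \eqref{LY} follows there from \eqref{zoom}. For $g\in X$, Lemma~\ref{scales} gives
\[
U_+Z_Qg=Z_QU_+g-\sum_{0\leq j<n}Z_QU_jg.
\]
Also $|Z_Qu|_*\lesssim A^{-n\delta}|u|_*$, because $\jb{A^{-n}(x+k')}\lesssim\jb{x}$. Hence
\[
\norm{Z_Qg}_X\lesssim[Z_Qg]+A^{-n\delta}\norm{g}_X.
\]
Now \eqref{zoom} yields \eqref{zoomX} and \eqref{LY}. \qed

\section{\bf Proof of Theorems~\ref{complete}--\ref{frameop}: completeness and surjectivity in $L^p$}
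\label{mainproofs}

By duality and \eqref{analysis}, the three theorems follow from the next result, with $q=p'$.

\begin{theorem}[Lower bounds propagate upward]\label{main}
Suppose $U$ is bounded below on $L^s$.

(i) $U$ is injective on $L^q$ for every $q\in[s,\infty)$.

(ii) If $A$ is an integer, then $U$ is bounded below on $L^q$ for all but finitely many $q\in(s,\infty)$.

(iii) If $A$ is an integer and we are in the analysis case, then $q\in(s,\infty)$ is exceptional if and only if some $g$ satisfying \eqref{exact} lies in $L^r_\loc$ for all $r<q$ but not in $L^q_\loc$.
\end{theorem}

We decrease $\delta$ so that \eqref{holder} holds, except in the last paragraph of this section.

\subsection*{Proof of part (i)}
Consider the dilation $Dg(x)=g(x/A)$ on $X$. By \eqref{LY} for the cubes $Q_{n,0}$, the image of the unit ball under $D^n$ is covered by finitely many sets of diameter $\lesssim A^{-n\gamma}$. Nussbaum's formula \cite{N70} therefore bounds the essential spectral radius of $D$ by $A^{-\gamma}<1$. So $X=X'\oplus X''$ with closed invariant summands, where $X'$ is finite dimensional and $D$ has spectral radius less than $1$ on $X''$.

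Suppose $f\in L^q$ and $Uf=0$. Then $f_n(x)=f(A^nx)$ also satisfies $Uf_n=0$. By \eqref{blowup} with $Q=Q_0$, we have $f_n\in X$ and
\[
\norm{f_n}_X\lesssim[f_n]\lesssim\norm{f_n}_q\to0\qquad\text{as $n\to\infty$.}
\]
Since $f=D^nf_n$, the component of $f$ in $X''$ is zero. As $L^q$ contains no nonzero constant, the kernel of $U$ in $L^q$ is finite dimensional.

If this kernel were nonzero, it would contain an eigenfunction of $D$. The integrals of $|f|^q$ over the annuli $\{A^n\leq|x|<A^{n+1}\}$, $n\in\Z$, for such an eigenfunction $f$, form a two-sided geometric progression with finite sum. They must all vanish, which is a contradiction. \qed

\subsection*{Proof of part (ii)}
We apply Proposition~\ref{chains} to the space $X$. Write $X^q=X\cap L^q_\loc$ for $s\leq q<\infty$.

\smallskip
Step 1. \emph{There are only finitely many distinct spaces $X^q$, and for each $q$ there is $t>q$ such that}
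\begin{equation}\label{reverse}
\norm{g}_{L^t(Q_0)}\lesssim\norm{g}_X+\norm{g}_{s,w},\qquad g\in X^q.
\end{equation}

For $h\in L^q$ we have
\[
\avg_{Q\in\cD_n}[Z_Qh]^q\leq\avg_{Q\in\cD_n}\norm{Z_Qh}_{q,w}^q\leq\int|h(y)|^q\sum_kw(A^ny-k)\,dy\lesssim\norm{h}_q^q.
\]
The left side tends to zero when $h$ is continuous with compact support, and so it does for all $h\in L^q$. Taking $h=1_Bg$ and using \eqref{zoomX}, we find $X^q\subset Y(q,0)$.

Conversely, let $g\in Y(q,0)$, and let $E_ng$ be the function on $Q_0$ obtained by averaging $g$ over each cube of $\cD_n$. On $Q\in\cD_n$ we have $|E_{n+1}g-E_ng|\lesssim[Z_Qg]$. With $t$ and $\rho$ from Proposition~\ref{chains}(i),
\[
\norm{E_{n+1}g-E_ng}_{L^t(Q_0)}\lesssim N_n^{t,0}(g)\lesssim\rho^n\norm{g}_X.
\]
Summing over $n$ proves the inequality in \eqref{reverse} for all $g\in Y(q,0)$.

Consequently $X^q$ consists of those $g\in X$ whose integer translates all lie in $Y(q,0)$. By Proposition~\ref{chains}(ii) the decreasing family $Y(q,0)$ has finitely many members, and hence so does the family $X^q$.

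\smallskip
Call $q>s$ \emph{critical} if $X^q\neq\bigcap_{s\leq r<q}X^r$. Step 1 shows that only finitely many exponents are critical. It shows also that for each $q>s$ we can fix $r\in[s,q)$ such that
\begin{equation}\label{gap}
X^r=\bigcap_{s\leq\tilde r<q}X^{\tilde r}.
\end{equation}
Suppose $q$ is not critical, so that $X^r=X^q$, and let $t>q$ be as in \eqref{reverse}. We will prove $U$ is bounded below on $L^q$.

\smallskip
Step 2. \emph{There is a constant $C_0$ with the following property. For each $\Lambda>0$ there exists $\eta>0$ such that, if $f\in L^q$ and $Q=Q_{n,k}$ satisfy}
\[
\norm{Z_Qf}_{r,w}\leq1\qquad\text{and}\qquad\norm{Z_QUf}_{r,w}\leq\eta,
\]
\emph{then} $|\{x\in Q:|f(x)|>\Lambda\}|\leq2(C_0/\Lambda)^t|Q|$.

Consider any sequence $g_i=Z_{Q_i}f_i$ with $\norm{g_i}_{r,w}\leq1$ and $\norm{Z_{Q_i}Uf_i}_{r,w}\to0$. By \eqref{blowup},
\[
U_+g_i=Z_{Q_i}Uf_i+u_i,\qquad|u_i|_*\lesssim1,
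\]
and this identity shows $u_i$ is bounded in $L^s_\loc$. Along a subsequence, $u_i\to u$ locally uniformly and $g_i\to g$ weakly in $L^s(w)$. By Lemma~\ref{compact} we have $U_+g=u$ and $g_i\to g$ in $L^s_\loc$, and we may assume $g_i\to g$ a.e. Then $\norm{g}_{r,w}\leq1$ by Fatou's lemma, and $\norm{g}_X\lesssim1$. Hence
\begin{equation}\label{improve}
g\in X^r,\qquad\text{and therefore}\qquad g\in X^q.
\end{equation}
Now \eqref{reverse} gives $\norm{g}_{L^t(Q_0)}\leq C_0$, with $C_0$ independent of the sequence. Along the subsequence,
\[
\limsup_i|\{x\in Q_0:|g_i|>\Lambda\}|\leq|\{x\in Q_0:|g|\geq\Lambda\}|\leq(C_0/\Lambda)^t.
\]
If the claim failed for some $\Lambda$, then counterexamples with $\eta=1/i$ would contradict this bound.

\smallskip
Step 3. \emph{A good-$\lambda$ inequality.} For $f\in L^q$ let
\[
f^*(x)=\sup\{\norm{Z_Qf}_{r,w}:Q=Q_{n,k}\ni x\}.
\]
Since $w$ is radially decreasing and integrable, $f^*\lesssim(M|f|^r)^{1/r}$. As $r<q$, we get $\norm{f^*}_q\lesssim\norm{f}_q$. Lebesgue differentiation gives $|f|\leq\Lambda_0f^*$ a.e., for some constant $\Lambda_0$.

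Let $\Lambda\geq\Lambda_0$ and $\lambda>0$. The set $\{f^*>\lambda\}$ has finite measure, and so it is the disjoint union of the maximal cubes $Q$ with $\norm{Z_Qf}_{r,w}>\lambda$. It contains $\{|f|>\Lambda\lambda\}$ up to a null set. The parent $P$ of a maximal cube $Q$ satisfies $\norm{Z_Pf}_{r,w}\leq\lambda$. Either $\norm{Z_PUf}_{r,w}>\eta\lambda$, in which case $Q\subset\{(Uf)^*>\eta\lambda\}$, or else Step 2 applies to $f/\lambda$ on $P$. Summing over the maximal cubes,
\[
|\{|f|>\Lambda\lambda\}|\leq|\{(Uf)^*>\eta\lambda\}|+2A^d(C_0/\Lambda)^t\,|\{f^*>\lambda\}|.
\]
Multiply by $q\lambda^{q-1}$ and integrate, to obtain
\[
\norm{f}_q^q\leq C(\Lambda/\eta)^q\norm{Uf}_q^q+C\Lambda^{q-t}\norm{f}_q^q
\]
with $C$ independent of $\Lambda$. Since $t>q$, the last term is absorbed on the left when $\Lambda$ is large. \qed

\subsection*{Proof of part (iii)}
Suppose no such $g$ exists. Choose $r$ as in \eqref{gap}. Steps 2 and 3 used non-criticality of $q$ only for the inference \eqref{improve}. In the analysis case, \eqref{analysis} gives for $j\geq0$ that
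\[
\langle g_i,\psi^l_{j,k}\rangle=\langle Z_{Q_i}(Uf_i)^l,\theta_{j,k}\rangle\to0.
\]
So the limit $g$ in Step 2 satisfies \eqref{exact}. By \eqref{gap} it is locally integrable to every power below $q$, and therefore it lies in $L^q_\loc$. Thus \eqref{improve} still holds, and $U$ is bounded below on $L^q$.

Conversely, suppose $U$ is bounded below on $L^q$, and let $g$ satisfy \eqref{exact} and lie in $L^r_\loc$ for all $r<q$. Lower bounds on a complex interpolation scale persist, with a uniform constant, in a neighborhood of the given parameter \cite[Theorem~2.5]{KM98}. So $\norm{f}_r\leq C\norm{Uf}_r$ for all $f\in L^r$ and all $r$ in some interval $[r_0,q]$ with $r_0<q$. Since $U_jg=0$ for $j\geq0$, we have $U(\chi g)=Rg$. This function lies in $L^{r_0}\cap L^q$ by Lemma~\ref{commutator}, if $r_0$ is close enough to $q$. Hence $\norm{\chi g}_r$ stays bounded as $r\nearrow q$, and so $\chi g\in L^q$. As $\chi$ is arbitrary, $g\in L^q_\loc$. \qed

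\section{\bf Proof of Theorem~\ref{hardy}: surjectivity in Hardy space}
\label{hardyproof}

Duality alone cannot prove surjectivity when $p<1$, so we pass through a Banach space of molecules. We work in the analysis case, with the original $\delta$. Write $\alpha=d(1/p-1)$ and $\alpha_1=d(1/p_1-1)$, and choose $\gamma\in(\alpha_1,\delta)$. Apply Section~\ref{abstract} to the space $X_0$. By Proposition~\ref{chains}(ii), the condition
\begin{equation}\label{nojump}
Y(\infty,\alpha)=\bigcap_{\alpha'<\alpha}Y(\infty,\alpha')
\end{equation}
fails for only finitely many $\alpha\in[0,\alpha_1]$. So it suffices to prove the following.

\begin{proposition}\label{hardyprop}
Let $A$ be an integer and $0\leq\alpha=d(1/p-1)<\gamma$. If \eqref{nojump} holds in $X_0$, then $S_\psi$ maps $\dot f_p$ onto $H^p$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{hardyprop}]
The dual of $\cH$ is the reflexive space
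\[
\cM=\{\mu:\jb{x}^{d/s+\gamma}\mu\in L^{s'},\ \mu\perp\cP\},
\]
which contains the wavelets. Since $\gamma>\alpha$, its elements are multiples of molecules, and $\cM$ imbeds continuously into $H^p$ by the theorem of Taibleson and Weiss \cite{TW80}.

Let $\cV$ be the closed span in $H^p$ of the $\psi^l_{j,k}$ with $j\geq0$, and let $\nu(f)=\dist_{H^p}(f,\cV)$. We use the maximal function quasi-norm, so that $\nu^p$ is subadditive. Let $\cN=\cM\cap\cV$, a closed subspace of $\cM$, and let $W\subset X_0$ be its annihilator in $\cH$. By Hahn--Banach,
\begin{equation}\label{nu}
\nu(\mu)\lesssim\dist_\cM(\mu,\cN)=\sup\{|\langle g,\mu\rangle|:g\in W,\ [g]\leq1\}=:\norm{\mu}_W.
\end{equation}
For $Q=Q_{n,k}\in\cD_n$, the adjoint of $Z_Q$ is $Z_Q^*\mu(y)=A^{nd}\mu(A^ny-k)$. It multiplies the $H^p$ quasi-norm by $A^{-n\alpha}$ and maps $\cV$ into itself. Hence it preserves $\cN$, and
\begin{equation}\label{nuzoom}
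\nu(Z_Q^*\mu)\leq A^{-n\alpha}\nu(\mu).
\end{equation}

\smallskip
Step 1. \emph{If $\mu_i\to0$ weakly in $\cM$, then $\nu(\mu_i)\to0$.}

For large $\rho$, let $\Pi\mu=1_{\{|x|\leq\rho\}}\mu-1_BP$, with $P\in\cP$ chosen so that $\Pi\mu\perp\cP$. For normalized $g$ we have $\langle g,\Pi\mu\rangle=\int_{|x|\leq\rho}g\overline\mu$. The local compactness in Proposition~\ref{zoomprop} gives $\norm{\Pi\mu_i}_W\to0$, and so $\nu(\Pi\mu_i)\to0$.

Take $\gamma'\in(\alpha,\gamma)$ larger than all degrees occurring in $\cP$. The coefficients of $P$ are controlled by the moments of $1_{\{|x|>\rho\}}\mu$. So $\mu-\Pi\mu$ has norm $\lesssim\rho^{\gamma'-\gamma}\norm{\mu}_\cM$ in the molecule space with parameter $\gamma'$, and hence in $H^p$. Thus $\limsup\nu(\mu_i)\lesssim\rho^{\gamma'-\gamma}$. Let $\rho\to\infty$.

\smallskip
Step 2. \emph{We have $W\subset Y(\infty,\alpha)$.}

First we show there are constants $C'$ and $C'_n$ such that
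\begin{equation}\label{dualLY}
\norm{Z_Q^*\mu}_W\leq C'A^{-n\gamma}\norm{\mu}_\cM+C_n'\,\nu(\mu),\qquad Q\in\cD_n.
\end{equation}
Fix $Q$, and consider a weakly convergent sequence with $\norm{\mu_i}_\cM=1$ and $\nu(\mu_i)\to0$. Its limit $\mu$ lies in $\cN$, by Step 1. So for normalized $g\in W$ with $[g]\leq1$,
\[
\langle g,Z_Q^*\mu_i\rangle=\langle Z_Q(1_Bg),\mu_i-\mu\rangle+\langle Z_Q(1_{B^c}g),\mu_i-\mu\rangle.
\]
The first term tends to zero uniformly in $g$, by local compactness. The second is at most $\frac12C'A^{-n\gamma}$ in magnitude, by \eqref{zoom}, for a suitable $C'$. If no constant $C_n'$ worked in \eqref{dualLY}, we would obtain such a sequence with $\norm{Z_Q^*\mu_i}_W>C'A^{-n\gamma}$, which is impossible.

We may replace $\norm{\mu}_\cM$ by $\norm{\mu}_W$ in \eqref{dualLY}, because the other two terms do not change when an element of $\cN$ is added to $\mu$. Fix $n$ with $C'A^{n(\alpha-\gamma)}\leq1/2$, and put
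\[
x_i=A^{in\alpha}\sup\{\norm{Z_Q^*\mu}_W:Q\in\cD_{in},\ \norm{\mu}_\cM\leq1\}.
\]
Then $x_{i+1}\leq x_i/2+\text{const.}$, by \eqref{dualLY} and \eqref{nuzoom}, and so $x_i$ is bounded. By duality, $[Z_Qg]\lesssim A^{-m\alpha}[g]$ for $g\in W$ and $Q\in\cD_m$, first for multiples $m$ of $n$ and then for all $m$. Hence $W\subset Y(\infty,\alpha')$ for each $\alpha'<\alpha$, and \eqref{nojump} completes the step.

\smallskip
Step 3. \emph{Approximation of atoms.} Let $\cA$ be the set of functions $a\perp\cP$ supported in the concentric triple $3Q_0$, with $\norm{a}_{s'}\leq1$. For $Q=Q_{n,k}$ write $a_Q(y)=A^{nd/p}a(A^ny-k)$. Let $\eps>0$. By \eqref{nu}, Step 2 and Proposition~\ref{chains}(i), we can fix $n$ so large that
\[
\nu(a_Q)=A^{n\alpha}\nu(Z_Q^*a)<\eps\qquad\text{for all $a\in\cA$ and $Q\in\cD_n$.}
\]
We claim that for all these $a_Q$ there are sequences $c$, supported on $j\geq0$, with
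\begin{equation}\label{approx}
\norm{a_Q-S_\psi c}_{H^p}^p\leq2\eps^p,\qquad\norm{c}_{\dot f_p}\leq C_\eps.
\end{equation}

By \eqref{lower} we can write $a_Q=U^*b$ with $b$ bounded in $L^{s'}$. Take $\chi=1$ on $3Q_0$. The adjoint of \eqref{cutoff} gives
\[
a_Q=\chi U^*b=S_\psi c'+R^*b,
\]
where $c'$ has entries $\langle\chi b^l,\theta_{j,k}\rangle$ for $j\geq0$ and zero for $j<0$. The square function of $c'$ is bounded in $L^{s'}$ and decays rapidly away from $\supp\chi$. So $c'$ is bounded in $\dot f_p$, and $S_\psi c'\in\cV$.

For $P\in\cP$ we have $RP=U(\chi P)$, and so $\langle P,R^*b\rangle=\langle\chi P,a_Q\rangle=0$. Since $R^*$ is compact, the remainders $R^*b$ form a totally bounded set in $\cM$, and hence in $H^p$. Each has $\nu(R^*b)=\nu(a_Q)<\eps$. Choose a finite $\eps$-net from this set, and approximate each of its points to within $\eps$ by a finite sum of wavelets with $j\geq0$. Adding the appropriate one of these finitely many sums to $S_\psi c'$ proves \eqref{approx}.

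\smallskip
Step 4. \emph{Iteration.} Every cube $Q_{j,k}$ is the image of a cube in $\cD_n$ under a map $x\mapsto A^{-i}(x+k')$ with $i\in\Z$ and $k'\in\Z^d$. The associated isometry of $H^p$ sends wavelets of nonnegative level to multiples of wavelets, and preserves the $\dot f_p$ quasi-norm of their coefficients. Thus the two bounds in \eqref{approx} can be achieved for every cube $Q=Q_{j,k}$.

By the atomic decomposition \cite{TW80}, each $f\in H^p$ is a sum $\sum\lambda_ia^i_{Q_i}$ of such atoms with $\sum|\lambda_i|^p\leq C\norm{f}_{H^p}^p$, where $C$ does not depend on $\eps$. Choose $\eps$ with $2C\eps^p\leq1/2$. Then $f=S_\psi c+\tilde f$ with $\norm{c}_{\dot f_p}\lesssim\norm{f}_{H^p}$ and $\norm{\tilde f}_{H^p}^p\leq\frac12\norm{f}_{H^p}^p$. Repeat with $\tilde f$, and sum the resulting series in $\dot f_p$.
\end{proof}

\section{\bf Examples: exceptional exponents, and the Mexican hat}
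\label{examples}

In this section $d=1$ and $p_0=2$. In the first two examples $\theta$ denotes a Meyer-type wavelet generating an orthonormal \emph{basis}, with $\widehat\theta\in C_c^\infty(\R\setminus\{0\})$. Such wavelets exist for $A=2$ \cite{M92} and for $A=3/2$ \cite{A92}, \cite[\S10.4]{D92}. We write $b_{j,k}=A^{j/2}\langle f,\theta_{j,k}\rangle$, so that $\norm{f}_2^2=\sum A^{-j}|b_{j,k}|^2$.

\subsection*{Proof of Theorem~\ref{sharp}(i)}
Let $A=2$. If $E$ is empty, use $\theta$ itself. Otherwise let $q_1,\dots,q_m>2$ be the conjugates of the points of $E$, and put
\[
\lambda_i=2^{1/q_i}<\sqrt2,\qquad F(z)=\prod_{i=1}^m(1-\lambda_iz)=\sum_{i=0}^mF_iz^i.
\]
Define $(Vb)_{j,k}=b_{j-1,k/2}$ for even $k$, and $(Vb)_{j,k}=0$ for odd $k$. This shift has norm $2^{-1/2}$ on the coefficients of $L^2$ functions, so $F(V)$ is invertible there. For $0\leq l<2^m$ let
\[
\psi^l=\sum_{0\leq i\leq m,\ 2^i\mid l}2^{-i/2}F_i\,\theta_{m-i,\,l/2^i}.
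\]
Then $\langle f,\psi^l_{j,k}\rangle=2^{-(j+m)/2}(F(V)b)_{j+m,\,2^mk+l}$. Hence $\{\psi^l_{j,k}\}$ is a Riesz basis of $L^2$.

Let $g$ satisfy \eqref{exact}, with $\delta=1$, and let $b_{j,k}$ be its coefficients. For a dyadic rational $x$, write $b_j(x)=b_{j,2^jx}$ if $2^jx\in\Z$, and $b_j(x)=0$ otherwise. The orthogonality in \eqref{exact} says $\sum_iF_ib_{j-i}(x)=0$ for all $j\geq m$ and all $x$. Therefore
\[
b_j(x)=\sum_{i=1}^ma_i(x)\lambda_i^j,\qquad j\geq0,
\]
where the $a_i(x)$ are fixed linear combinations of $b_0(x),\dots,b_{m-1}(x)$. They vanish unless $x\in2^{1-m}\Z$, and grow at most polynomially in $x$. The Meyer wavelet expansion of the tempered distribution $g$ thus reads
\[
g=(\text{smooth function})+\sum_{i,x}a_i(x)G_i(\cdot-x),\qquad G_i(y)=\sum_{j\geq0}\lambda_i^j\,\theta(2^jy).
\]
Here $G_i\in L^r$ for $1\leq r<q_i$, and $G_i$ decays rapidly at infinity. So $g\in L^r_\loc$ if $a_i\equiv0$ for each $i$ with $q_i\leq r$. That condition is also necessary, since $g\in L^r_\loc$ implies $b_j(x)=o(2^{j/r})$ by H\"older's inequality.

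Hence $\{r\geq1:g\in L^r_\loc\}$ is either $[1,\infty)$ or one of the intervals $[1,q_i)$. Each of those intervals occurs, with $g=G_i$. By Theorem~\ref{expand} the exceptional set is exactly $E$. \qed

\smallskip
\noindent\emph{Note.} With the single generator $\phi(y)=\sum_iF_i\theta(2^iy)$, the operator $S_\phi T_\theta$ acts on coefficients as $F(V)$. So the frame operator $S_\theta T_\phi$ is bijective on $L^2$ and has exceptional set $E$ in Theorem~\ref{frameop}.

\subsection*{Proof of Theorem~\ref{sharp}(ii)}
Let $A=3/2$ and $\lambda=A^{1/p_1'}<A^{1/2}$. Now define $(Vb)_{j,k}=b_{j-1,2k/3}$ if $3\mid k$, and zero otherwise. Then $V$ has norm $A^{-1/2}$ on the coefficients of $L^2$ functions, and $I-\lambda V$ is invertible. Up to normalization, $I-\lambda V$ is the analysis operator of the generators
\[
\theta_{1,0}-\lambda A^{-1/2}\theta_{0,0},\qquad\theta_{1,1},\qquad\theta_{1,2},
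\]
with translation lattice $2\Z$ (which one may rescale to $\Z$). So they generate a Riesz basis. Consider
\[
f_n(y)=\sum_{j=0}^n\lambda^j\,\theta\big(A^j(y-2^n)\big),
\]
whose only nonzero coefficients are $b_{j,k}=\lambda^j$ at $k=3^j2^{n-j}$, $0\leq j\leq n$. The chain ends at the odd index $3^n$, which $V$ discards. Hence $(I-\lambda V)b$ has just one nonzero entry, equal to $1$ and lying at level $0$. Thus $\norm{T_\psi f_n}_{\dot f_q}$ is bounded in $n$. On the other hand, for $q\geq p_1'>2$,
\[
\norm{f_n}_q^q\gtrsim\norm{T_\theta f_n}_{\dot f_q}^q\geq\sum_{j=0}^n\lambda^{jq}A^{-j}\geq n+1.
\]
So $T_\psi$ is not bounded below on $L^q$ for any $q\geq p_1'$. \qed

\subsection*{The Mexican hat}
Let $A=2$ and $\psi(x)=(1-x^2)e^{-x^2/2}$. This is a generator of order $2$, with $\widehat\psi(\xi)$ a constant multiple of $\xi^2e^{-2\pi^2\xi^2}$. Its second moment is nonzero, so $\psi\notin H^p$ for $p\leq1/3$.

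\begin{corollary}[Mexican hat expansions]\label{mexican}
The Mexican hat system represents $H^p$ for every $p\in(1/3,1]$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{mexican}]
The system is a frame \cite[p.~75]{D92}, so we take $s=2$ and $\max(\alpha,1)<\gamma<2$. We will show that each $g\in X_0$ is smooth. Subtracting the linear Taylor polynomial of $g$ at a point of $Q\in\cD_n$, and using \eqref{zoom} outside $B$, then gives $\max_Q[Z_Qg]=O(2^{-n\gamma})$. So $Y(\infty,\alpha)=X_0$, and Proposition~\ref{hardyprop} applies.

Following Bui and Laugesen \cite{BL13}, we divide a bump function by $\widehat\psi$. Take $\beta\in C_c^\infty$, supported in $\{1/12\leq|\xi|\leq1/3\}$, with $\beta\geq0$ and $\sum_j\beta(2^{-j}\xi)=1$ for $\xi\neq0$. For a function $\sigma$, write $\sigma^{(j)}$ for the Fourier multiplier with symbol $\sigma(2^{-j}\xi)$. When $j\geq0$, the smooth function $\widehat\psi^{(j)}g$ vanishes on $2^{-j}\Z$. By Poisson summation, $\sum_ne^{-2\pi i2^jnx}\,\widehat\psi^{(j)}g=0$ as a tempered distribution. Applying $(\beta/\widehat\psi)^{(j)}$ gives
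\begin{equation}\label{alias}
\beta^{(j)}g=-\sum_{n\neq0}\sigma_n^{(j)}\big(e^{-2\pi i2^jnx}g\big),\qquad\sigma_n(\xi)=\beta(\xi)\frac{\widehat\psi(\xi+n)}{\widehat\psi(\xi)}.
\end{equation}
The $n$th term involves only frequencies of $g$ with magnitude between $2^j(|n|-\frac13)$ and $2^j(|n|+\frac13)$. So in that term we may replace $g$ by a sum of at most three pieces $\beta^{(i)}g$, each with $i>j$.

With $\tau=|\xi|\in[1/12,1/3]$ we have
\[
|\sigma_n(\xi)|\leq n^2(1+1/\tau)^2e^{-2\pi^2n^2(1-2\tau)}\leq16n^2e^{-6n^2},
\]
since the middle expression is log-convex in $\tau$ and need only be checked at the endpoints. Hence $\sum_{n\neq0}\norm{\sigma_n}_\infty<0.08$.

The function $v=w^{1/2}$ satisfies $|v(x)/v(y)-1|\lesssim|x-y|\jb{x-y}^3$. Commuting $v$ past the multiplier shows that, for $j\geq0$, the norm of $\sigma^{(j)}$ on $L^2(w)$ is at most
\[
\norm{\sigma}_\infty+C2^{-j}\int\jb{z}^4|\widehat\sigma(z)|\,dz.
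\]
These integrals are summable over $\sigma=\sigma_n$, by Gaussian decay. The numbers $x_j=\norm{\beta^{(j)}g}_{2,w}$, $j\geq0$, are therefore bounded, and \eqref{alias} yields $x_j\leq\frac12\sup_{i>j}x_i$ for all large $j$. So $x_j=0$ for all large $j$. Thus $\widehat g$ has compact support, and $g$ is smooth.
\end{proof}

\end{document}
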